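\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assum}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]

\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{\bf A gluing proof for differential imaging in heterogeneous elastic backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of the main theorem of Pourahmadian and Haddar on differential imaging in composites with unknown inclusions, pores and fractures. The theorem compares the free fields attached to a trial source at two sensing times. They agree on the old scatterers if the source lies in a stationary scatterer, and differ if it lies in one that has evolved. The original proof examines twelve scenarios. Here the trial pattern is added to the free field. The sum vanishes away from the scatterer carrying the source, which gives invariance, and one gluing step gives variation in every scenario. Read literally, the printed inequalities have counterexamples, so the non-degeneracy conditions behind them are made explicit. For evolution by fracturing alone, the exceptional sources are characterized exactly and shown to be non-generic.
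\end{abstract}

\section{Introduction}

Composite parts are inspected repeatedly in service, while their microstructure remains unknown. One would like to locate what has changed between two inspections without imaging the many scatterers that have not.

Differential sampling was introduced for this purpose by Audibert, Girard and Haddar~\cite{AGH}. From each data set one computes the incident field whose scattered wave reproduces the pattern of a trial source, and one compares the two fields. The method has been extended to periodic media~\cite{CHN}, to sound-hard cracks~\cite{ACHN1,ACHN2}, and to elastic fractures of unknown stiffness~\cite{PH20}. Pourahmadian and Haddar~\cite{PH} treat solids in which anisotropic viscoelastic inclusions, pores and fractures evolve together. Their main result, \cite[Theorem 5.2]{PH}, says that the comparison separates stationary from evolved scatterers. Its proof, the only one known to us, goes through twelve scenarios. It refers three of them to theorems in~\cite{AGH,PH20} and leaves compound scenarios to the reader.

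The proof below needs no list of scenarios. It rests on one observation: if the two free fields agree, then the later one, with the trial pattern added, satisfies the interface conditions of the \emph{earlier} medium. The changed volume then supports a vibration that the hypotheses exclude. The only outside fact used for Theorem~\ref{main} is that weak solutions of elliptic systems with constant coefficients are real analytic.

Gluing the old total field to the new free field is not our idea. It goes back to~\cite{AGH} and is used for inclusions in Cases 7--10 of~\cite{PH}. The formula for fractures in the binder comes from~\cite{PH20}, and cracked inclusions are compared with intact ones, for scalar waves, in~\cite{ACHN1}. What is added here is a formulation in which the same step also handles pores, debonding, absorbed fractures and their combinations, together with an exact description of the exceptions.

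Some qualification of the printed theorem is unavoidable, because it is false when read literally (Example~\ref{ex1}). Its proof uses non-degeneracy conditions that its assumptions do not spell out. We prove all of its conclusions with such conditions stated, and record the differences in Remarks~\ref{r1} and~\ref{r2}.

Sections~\ref{S2} and~\ref{S3} describe the composite and the trial fields. Section~\ref{S4} collects three facts about unique continuation. Section~\ref{S5} proves the theorem, and Section~\ref{S6} gives the counterexamples.

\section{Preliminaries}\label{S2}

Fix a frequency $\omega>0$ and two consecutive sensing times, labelled $s=0,1$ ($t_{i-1}$ and $t_i$ in~\cite{PH}). The specimen is a bounded Lipschitz domain $\B\subset\mathbb R^3$ made of a homogeneous isotropic binder $(C,\rho)$. At time $s$ it contains inclusions $D_s$ and pores $P_s$, which are Lipschitz open sets with disjoint closures in $\B$. It also contains fractures $\Gamma_s$, a finite union of smooth surfaces outside $\cl{P_s}$, with symmetric stiffness $K_s\in L^\infty(\Gamma_s)^{3\times3}$. A fracture may lie in the binder, inside an inclusion, or on the boundary of an inclusion.

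The coefficients $(C_s,\rho_s)$ equal $(C,\rho)$ in the binder. They are constant on each of finitely many Lipschitz pieces of $D_s$, where $\rho_s\ne\rho$. The tensor $C_s$ is complex, has the usual symmetries, and has positive definite real part on symmetric matrices. Scatterers do not heal:
\[
D_0\subset D_1,\qquad P_0\subset P_1,\qquad \Gamma_0\setminus\cl{P_1}\subset\Gamma_1 .
\]

\paragraph*{Faces.}
All fractures and material boundaries, at both times, are understood to meet or end along finitely many Lipschitz curves. The remaining surface pieces are called \emph{faces}. At a given time, a face within the solid is either bonded or fractured. The curves do not disconnect a domain and have zero $H^1$ capacity, so interface conditions need only be checked on faces.

\paragraph*{Media.}
A \emph{medium} $M$ is the binder together with a choice of scatterers, and $M_s$ denotes the medium at time $s$. A field $W$ \emph{solves} $M$ in an open set if it is $H^1$ in the solid part of that set, off the fractures, and satisfies there
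\begin{equation}\label{med}
\begin{aligned}
&\nabla\cdot(C_M:\nabla W)+\rho_M\,\omega^2W=0 &&\text{weakly, off the fractures},\\
&\jump{t[W]}=0,\qquad t[W]=K_M\jump W &&\text{on the fractures},\\
&t[W]=0&&\text{on the pore walls}.
\end{aligned}
\end{equation}
Here $t[W]=n\cdot C_M:\nabla W$ is the traction and $\jump{\cdot}$ is the jump in the direction of $n$. The \emph{binder equation} is the first line with coefficients $(C,\rho)$.

\paragraph*{Outer data.}
Let $O$ be an open set bounded by faces, with outward normal. A solution $W$ of $M$ in $O$ has \emph{outer data} $(z,\tau)$ if $t[W]=\tau$ on $\partial O$ and
\begin{equation}\label{outer}
W=z\ \text{ on bonded faces},\qquad \tau=K_M(z-W)\ \text{ on fractured faces}.
\end{equation}
Thus $W$ joins a solution outside $O$ to form a solution across $\partial O$ exactly when the displacement and traction of the outside field are outer data for $W$.

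\begin{assum}\label{conn}
Let $\Gamma^o$ be the closure of the set where $K_1$ is singular. Then $\B\setminus(\cl{P_1}\cup\Gamma^o)$ is connected.
\end{assum}

\section{Trial fields}\label{S3}

As in~\cite{PH}, $\omega$ is not an eigenfrequency of the intact specimen, and the trial pattern $\Psi$ is the field produced in that specimen by a \emph{source} of one of two types.
\begin{itemize}
\item A monopole is a point force $p\neq0$ at $x_\circ$, so that $\nabla\cdot(C:\nabla\Psi)+\rho\omega^2\Psi=-p\,\delta_{x_\circ}$.
\item A dislocation is a density $0\ne a\in\tilde H^{1/2}(L)^3$ on a smooth open patch $L$ that encloses no volume. Then $\Psi\in H^1(\B\setminus\cl L)^3$, with $\jump\Psi=a$ and $\jump{t[\Psi]}=0$ on $L$.
\end{itemize}
Write $Z=\{x_\circ\}$ or $Z=\cl L$. Set $a=0$ off $L$, and everywhere for a monopole. Off $Z$, the pattern solves the binder equation.

We consider the sources to which \cite[Corollary 5.1]{PH} attaches fields. At each time, either $Z$ lies inside an inclusion or a pore, or $L\subset\Gamma_s$ and $Z$ avoids their closures. In the last case the source is said to lie on a \emph{binder fracture}.

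The \emph{free field} $u_s$ is the incident field, given on the scatterers at time $s$, whose scattered wave in the binder is $\Psi$. In $D_s\cup P_s$ it is an $H^1$ solution of the binder equation. On the binder fractures only its traction is defined. On any surface in $\cl{D_s}\cup\cl{P_s}$, $t[u_s]$ means the traction of that $H^1$ solution. Put
\[
U_s=u_s+\Psi .
\]
The three problems that define $u_s$ in~\cite{PH} then read
\begin{align}
&\text{some solution $W_s$ of $M_s$ in $D_s$ has outer data $(U_s,t[U_s])$}, \label{inc}\\
&t[U_s]=0\quad\text{on }\partial P_s, \label{pore}\\
&t[U_s]=K_s\,a\quad\text{on }\Gamma_s\setminus\cl{D_s}. \label{crack}
\end{align}
Problem~\eqref{inc} is the interior transmission problem, and $W_s$ is the total field. On $\partial D_s$ we write $\jump{W_s}=U_s-W_s$.

\begin{assum}\label{wp}
Problems~\eqref{inc} and~\eqref{pore} are well posed for $s=0,1$.
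\end{assum}

This is contained in Assumptions 4.1 and 4.2 of~\cite{PH}. Both problems decouple over connected components, and their only data come from $\Psi$.

\begin{lemma}\label{zero}
If $Z$ does not meet the closure of a component $X$ of $D_s$ or $P_s$, then $U_s=0$ in $X$.
\end{lemma}

\begin{proof}
The choice $u_s=-\Psi$, with $W_s=0$ for an inclusion, solves the problem on $X$.
\end{proof}

\section{Properties of trial fields}\label{S4}

\begin{lemma}\label{uc}
Let $W$ solve $M_1$ in a connected open subset $O$ of $\B\setminus(\cl{P_1}\cup\Gamma^o)$. If $W$ vanishes on a nonempty open set, then $W=0$ in $O$.
\end{lemma}

\begin{proof}
Off the faces and curves, $W$ is analytic. Suppose that it vanishes on one side of a face, within a small ball. Then $t[W]=0$ on the face. Also $\jump W=0$, since the face is bonded or $K_1$ is invertible on it. So $W$ solves, in the whole ball, the constant coefficient system of the other side. It is therefore analytic, hence zero, in the ball. The points near which $W$ vanishes thus form an open and closed subset of $O$ minus the curves, which is connected.
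\end{proof}

In the rest of this section the source lies, at time $1$, in a component $\Omega$ of $D_1$ or $P_1$.

\begin{lemma}\label{nonzero}
The field $U_1$ vanishes on no nonempty open subset of $\Omega$. If $\Omega$ is an inclusion, the same is true of $W_1$.
\end{lemma}

\begin{proof}
The field $U_1$ is analytic in the connected set $\Omega\setminus Z$. If it vanished on an open set, then $\Psi=-u_1$ in $\Omega\setminus Z$. This is impossible, because $u_1$ is smooth across $Z$ and $\Psi$ is not.

Suppose that $W_1$ vanishes on an open set. By Assumption~\ref{conn}, some path leads from that set out of $\cl\Omega$ and avoids $\Gamma^o$ and the curves. Let $\xi$ be its first point on $\partial\Omega$. Lemma~\ref{uc} gives $W_1=0$ near $\xi$. By~\eqref{outer}, both $U_1$ and $t[U_1]$ vanish on $\partial\Omega$ near $\xi$. The extension of $U_1$ by zero then solves the binder equation near $\xi$, so it vanishes there. This contradicts the first claim.
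\end{proof}

Each inequality of the theorem concerns one kind of old scatterer, namely the kind that carries the source. Let $M$ be the medium containing that kind only. It is the binder together with one of the following:
\begin{itemize}
\item the inclusions $D_0$ and the old fractures in $\cl{D_0}$;
\item the pores $P_0$;
\item the binder fractures $\Gamma_0\setminus\cl{D_0}$.
\end{itemize}
On $\cl\Omega$, the medium $M$ is simply $M_0$, unless $\Omega$ has absorbed a scatterer of another kind.

If $\Omega$ is an inclusion, let $F\subset\cl\Omega$ be the closed support of the change from $M$ to $M_1$, in coefficients, fractures and stiffness, disregarding sets of zero area. Call a point of $\Omega$ \emph{accessible} if a path avoiding $F\cup\Gamma^o$ leads from it out of $\cl\Omega$. Let $E$ be the interior of the set of inaccessible points. Thus $E$ is the changed volume together with any pockets that the change seals off. It contains $\Omega\setminus\cl{D_0}$.

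\begin{lemma}\label{reach}
If $Y$ solves $M_1$ in $\Omega\setminus F$ and has zero outer data on $\partial\Omega\setminus F$, then $Y=0$ almost everywhere in $\Omega\setminus E$.
\end{lemma}

\begin{proof}
Extend $Y$ by zero outside $\Omega$. Take a path from an accessible point, as in the definition, and stop it just outside $\cl\Omega$. Then $Y$ solves $M_1$ in a thin connected neighbourhood of the path and vanishes near its end. By Lemma~\ref{uc}, $Y=0$ at the accessible points. The other points of $\Omega\setminus E$ lie on faces or curves.
\end{proof}

\begin{assum}\label{nr}
The changed volume is not resonant, in the following sense.
\begin{enumerate}
\item[(a)] If $\Omega$ is an inclusion, then a solution of $M$ in $E$ and a solution of $M_1$ in $E$ with common outer data are both zero.
\item[(b)] If $\Omega$ is a pore, then a solution of $M$ in $\Omega$ that is traction-free on $\partial\Omega$ is zero.
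\end{enumerate}
\end{assum}

\begin{rem}\label{r1}
These hypotheses relate to the printed ones as follows.
\begin{enumerate}
\item Assumption~\ref{conn} is \cite[Assumption 2.1]{PH} with ``singular'' in place of ``zero''. Unique continuation across a fracture requires this; see Example~\ref{ex4}.

\item Part (a) is \cite[Assumption 5.1]{PH}. Let $V$ and $W$ be the two solutions, and eliminate $z$ from~\eqref{outer}. One gets $V=W$ on bonded faces, $\tau=K_1(V-W)$ on new fractures, and $(I-K_1K_0^{-1})\tau=K_1(V-W)$ on old ones. These are the printed boundary conditions, which presuppose that $K_0$ is invertible on $\partial E$. The printed proof also presupposes that there are no pockets, in which case $E$ is the printed set.

\item Part (b) is the Neumann condition of \cite[Assumption 4.1]{PH}, applied to the material removed by the pore. Cases 11--12 of~\cite{PH} use it when they identify the free field with $-\Psi$ in that material. See also Example~\ref{ex5}.

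\item If a growing inclusion absorbs a binder fracture, the printed assumption keeps that fracture in the old medium, whereas $M$ omits it. With the fracture kept, the proof below shows that the free fields differ in $D_0$ or on that fracture. It is omitted here so as to obtain the printed inequality in $D_0$ itself.
\end{enumerate}
\end{rem}

\section{Invariance and variation of free fields}\label{S5}

A source is \emph{stationary} in either of two situations:
\begin{itemize}
\item it lies in a component of $D_0$ or $P_0$ that is also a component at time $1$, with the same coefficients, fractures and stiffness in its closure, up to sets of zero area;
\item it lies on a binder fracture at both times, and $K_0=K_1$ on $L$.
\end{itemize}
Otherwise the source is \emph{evolved}.

The evolution is \emph{purely interfacial} if the source lies on a binder fracture at both times, or in an inclusion $\Omega$ with $E=\emptyset$. In the second case $\Omega$ is a component of $D_0$ with unchanged coefficients. Under purely interfacial evolution, the source is called \emph{silent} if its old field already obeys the new contact law. On a binder fracture this means $(K_1-K_0)a=0$. In an inclusion it means
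\begin{equation}\label{silent}
t[W_0]=0\ \text{ on }(\Gamma_1\setminus\cl{\Gamma_0})\cap\cl\Omega,
\qquad
(K_1-K_0)\jump{W_0}=0\ \text{ on }\Gamma_0\cap\cl\Omega .
\end{equation}

\begin{theorem}\label{main}
Let Assumptions~\ref{conn},~\ref{wp} and~\ref{nr} hold, and let the source lie in a scatterer present at time $0$.
\begin{enumerate}
\item[(i)] If the source is stationary or silent, then
\[
u_1=u_0\ \text{ in }D_0,\qquad t[u_1]=t[u_0]\ \text{ on }\Gamma_0\cup\partial P_0 .
\]
\item[(ii)] If the source is evolved and not silent, then
\[
\begin{aligned}
u_1&\ne u_0 &&\text{in }D_0, &&\text{if it lies in an old inclusion},\\
t[u_1]&\ne t[u_0] &&\text{on }\partial P_0, &&\text{if it lies in an old pore},\\
t[u_1]&\ne t[u_0] &&\text{on }\Gamma_0, &&\text{if it lies on an old binder fracture}.
\end{aligned}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $U_1-U_0=u_1-u_0$, we compare $U_1$ with $U_0$.

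\medskip\noindent\emph{Invariance.}
If a component carries the source, it is the same set at both times and its old solution solves its new problem. Hence $U_1=U_0$ there by uniqueness. On every other component, at either time, $U_s=0$ by Lemma~\ref{zero}. So $U_1=U_0$ in $D_0\cup P_0$.

It remains to consider a face of $\Gamma_0\setminus\cl{D_0}$, where $t[U_0]=K_0a$. If the face stays in the binder, then $t[U_1]=K_1a=K_0a$. Otherwise it has been absorbed by a component that does not carry the source, and both $t[U_1]$ and $a$ vanish on it.

\medskip\noindent\emph{Variation.}
If the source stays on a binder fracture, then~\eqref{crack} gives $t[U_1]-t[U_0]=(K_1-K_0)a\neq0$. Otherwise it lies in a component $\Omega$ at time $1$. Suppose that the asserted inequality fails. On the solid part of $\Omega$ in the medium $M$, define
\[
V=\begin{cases}W_0&\text{in the inclusions of }M,\\ U_1&\text{in the binder of }M.\end{cases}
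\]
We claim that
\begin{equation}\label{glue}
V\text{ solves $M$ in $\Omega$ and has outer data }(U_1,t[U_1])\text{ on }\partial\Omega .
\end{equation}
Indeed, the condition among~\eqref{inc}--\eqref{crack} that belongs to the scatterers of $M$ involves $U_0$ only through the quantity supposed unchanged. It therefore holds at time $0$ with $U_1$ in place of $U_0$, and then it is precisely the interface condition of $M$ for $V$:
\begin{itemize}
\item \eqref{inc} says that $W_0$ has outer data $(U_1,t[U_1])$ on $\partial D_0$;
\item \eqref{pore} says that $t[V]=0$ on the old pore walls;
\item \eqref{crack} says that $t[V]=K_0\jump V$, because $\jump{U_1}=\jump\Psi=a$.
\end{itemize}
The singularity of $U_1$ does no harm. It is either cut out with $D_0$ or $P_0$, or it is a jump across a fracture of $M$. This proves~\eqref{glue}.

Let $\Omega$ be a pore. Its solid part in $M$ is nonempty, since the source is evolved. By~\eqref{pore} at time $1$, $V=U_1$ is traction-free on $\partial\Omega$. Assumption~\ref{nr}(b) gives $U_1=0$ on that solid part, contrary to Lemma~\ref{nonzero}.

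Let $\Omega$ be an inclusion. By~\eqref{inc} and~\eqref{glue}, $W_1$ and $V$ have common outer data on $\partial\Omega$, and off $F$ they solve the same medium. Lemma~\ref{reach}, applied to $W_1-V$, gives $W_1=V$ in $\Omega\setminus E$. Consequently they have common outer data on $\partial E$: on faces inside $\Omega$, take the traces of their common value from outside $E$. If $E\ne\emptyset$, Assumption~\ref{nr}(a) gives $W_1=0$ in $E$, contrary to Lemma~\ref{nonzero}. If $E=\emptyset$, then $W_0=V=W_1$ obeys both contact laws, so the source is silent, contrary to hypothesis.
\end{proof}

\begin{rem}\label{r2}
Parts (i) and (ii) are the conclusions of \cite[Theorem 5.2]{PH}. Cases 1--3 of the printed proof end by ruling out~\eqref{silent}. They cancel the factor $K_1-K_0$, and take \cite[Assumption 4.1]{PH} to mean that the traction cannot vanish on a changed fracture. With that reading no source in an inclusion is silent. Part (i) shows that the exclusion of silent sources cannot be weakened.

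Two boundary situations deserve mention. An inclusion that a new fracture merely touches along a curve counts as evolved in~\cite{PH}, but (i) shows that it behaves as a stationary one. Also, the proof of (i) applies unchanged when $L$ lies on a debonded face of a stationary inclusion, with the outer traces of $\Psi$ as data in~\eqref{inc}.
\end{rem}

The next result shows how rare silent sources are. Part (b) derives their absence from the Neumann condition of \cite[Assumption 4.1]{PH}, by the analytic continuation used in~\cite{PGH}, in the geometries where that continuation applies. Part (c) needs no condition on the shape of the fractures or the rank of $K_1-K_0$.

\begin{prop}\label{rare}
Let the source be evolved and the evolution purely interfacial.
\begin{enumerate}
\item[(a)] On a binder fracture, the silent densities form a proper closed subspace. There are none if $K_1-K_0$ is invertible almost everywhere on $L$.

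\item[(b)] Let $S\subset\cl\Omega$ be a fracture that is new, or on which $K_1-K_0$ is invertible almost everywhere. Suppose that $S$ is an open piece of the connected analytic boundary of a domain $N$, that $\omega$ is not a Neumann eigenfrequency of $N$ for $(C_0,\rho_0)$, and that $\cl N$ is disjoint from the closures of the other old fractures. Then no source in $\Omega$ is silent, provided that either
\begin{itemize}
\item $\cl N\subset\Omega$ and $\partial N$ meets no material interface, or
\item $N=\Omega$, the coefficients are constant near $\partial\Omega$, and the contrast condition \cite[Assumption 4.3]{PH}, recalled in Appendix~\ref{A}, holds.
\end{itemize}

\item[(c)] Understand the wellposedness of~\eqref{inc} in the variational sense, which allows $L^2$ loads on the fractures. Then for almost every $x_\circ\in\Omega$ the silent polarizations lie in a plane. For almost every position and orientation of $L$ in $\Omega$, the silent densities lie in a hyperplane.
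\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is immediate from the definition. In (b) and (c), recall that a silent source has $W_1=W_0$.

(b) For a silent source, $\jump{W_0}$ and $t[W_0]$ both vanish on $S$. So $W_0$ behaves as if $S$ were bonded. Its traction on $\partial N$ is then analytic, by interior regularity in the first case and by Appendix~\ref{A} in the second. This traction vanishes on $S$, hence on all of $\partial N$. Thus $W_0=0$ in $N$, contrary to Lemma~\ref{nonzero}.

(c) Choose a nonzero $g\in L^2(\Gamma_1\cap\cl\Omega)^3$ that is either supported on a new fracture or of the form $(K_1-K_0)h$. Then $g$ is supported in $F$, and $\int g\cdot\jump{W_1}=0$ for every silent source.

Solve~\eqref{inc} in $\Omega$ at time $1$ with $\Psi=0$ and the loaded contact law $t[y]=K_1\jump y+g$. Call the free field $q$ and the total field $y$. If $q$ were zero, Lemma~\ref{reach} would give $y=0$, and so $g=0$. Hence $q$ is a nonzero analytic function on $\Omega$.

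Apply Betti's identity to $W_1$ and $y$, and then to $U_1$ and $q$. The terms containing $K_1$ cancel by symmetry, and one finds
\[
\int_{\Gamma_1\cap\cl\Omega} g\cdot\jump{W_1}
=\int_{\partial\Omega}\big(t[q]\cdot U_1-t[U_1]\cdot q\big)
=\begin{cases}p\cdot q(x_\circ)&\text{for a monopole},\\[1mm] \int_L a\cdot t[q]&\text{for a dislocation}.\end{cases}
\]
The right side therefore vanishes for silent sources. Now $q\ne0$ almost everywhere, which settles the monopoles. The stress $C:\nabla q$ is also nonzero almost everywhere, being analytic with divergence $-\rho\omega^2q$. So $t[q]$ is nonzero at a fixed reference point of $L$, for almost every position and orientation.
\end{proof}

\section{Analytical examples}\label{S6}

\begin{exam}\label{ex1}
Let the only scatterer be a spherical cap $\Gamma_0=\Gamma_1=L$, with $K_0=I$ and $K_1=I+n\otimes n$. All assumptions of~\cite{PH} hold when $\omega$ avoids a discrete set, and the stiffness changes at every point of $L$. Yet~\eqref{crack} gives $t[u_1]=t[u_0]$ for every tangential density. So the last inequality of \cite[Theorem 5.2]{PH} fails as printed.
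\end{exam}

In the next three examples, $\B$ and the inclusion $\Omega$ are concentric balls, all materials are isotropic, and Assumption~\ref{wp} holds. By uniqueness, $W_0$ inherits the symmetries of the data. Let $e_\varphi$ be the azimuthal unit vector about the $x_3$ axis.

\begin{exam}\label{ex2}
Let $\Gamma_0=\Gamma_1$ be an axisymmetric spherical cap in $\Omega$, with $K_0=I$ and $K_1=I+e_\varphi\otimes e_\varphi$. For a monopole on the axis, polarized along it, $W_0$ has no azimuthal component. This source is silent.
\end{exam}

\begin{exam}\label{ex3}
Let $\Omega$ be intact at time $0$. Let $L$ be an equatorial band on a concentric sphere, with $a=\psi(x_3)e_\varphi$ and $\psi$ even. Then $W_0$ is azimuthal and even in $x_3$, so its traction vanishes on the equatorial plane. This source is silent for any new fracture in that plane. Some geometric restriction is thus needed in Proposition~\ref{rare}(b).
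\end{exam}

\begin{exam}\label{ex4}
Keep that source, and let a concentric sphere in $\Omega$ be a sliding interface, with $K_0=K_1=n\otimes n$. The azimuthal field $W_0$ exerts no traction on this sphere, so by uniqueness it vanishes in the core. A change of the core material then leaves the free field unaltered, although the stiffness is nowhere zero.
\end{exam}

\begin{exam}\label{ex5}
Let a new pore $\Omega$ absorb the fracture $\Gamma_0=L$. Suppose that the removed material has a traction-free vibration with jump $a\ne0$ across $L$. For the dislocation with this density, $U_1$ is that vibration, and $t[U_1]=K_0a=t[U_0]$ on $\Gamma_0$. So Assumption~\ref{nr}(b) cannot be dropped.
\end{exam}

\section{Conclusion}

Once the trial pattern is added to the free field, invariance is uniqueness for a problem posed on one scatterer, and variation follows from the single gluing statement~\eqref{glue}. When a non-resonant volume has changed, every source in the affected scatterer detects it. When only fractures have changed, the change is detected by exactly the sources that are not silent. These include all sources in the geometries of Proposition~\ref{rare}(b), and generic sources in any geometry.

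\appendix

\section{Analyticity up to a debonding boundary}\label{A}

This appendix is needed only for the case $N=\Omega$ of Proposition~\ref{rare}(b). There, $W=W_0$ and $U=U_0$ solve constant coefficient systems near $\partial\Omega$, with tensors $C_*$ and $C$, and have equal displacement and traction on $\partial\Omega$. We show that $W$ is analytic up to $\partial\Omega$. The contrast condition is that one of the following holds on symmetric matrices:
\begin{enumerate}
\item $\Re(C_*-C)-\alpha\,\Im C_*>0$ for some $\alpha\ge0$;
\item $\Re(C-C_*)\ge\alpha$, $\Re C_*\ge\eta$ and $\|\Im C_*\|<\sqrt{\alpha\eta}$ for some $\alpha,\eta>0$.
\end{enumerate}

We use the classical theorem on analytic regularity at the boundary~\cite{CDN,Morrey}, in the following form. Let $\Omega$ have analytic boundary, and let $b$ be a first-order sesquilinear form with constant coefficients on $\mathcal V=H^1(\Omega)^3\times H_0^1(\Omega)^3$. Assume G{\aa}rding's inequality $\Re\,b(x,x)\ge c\|x\|_{H^1}^2-c'\|x\|_{L^2}^2$ on $\mathcal V$, with $c>0$. If $x\in\mathcal V$ and $b(x,x')=0$ for all $x'\in\mathcal V$ supported near $\partial\Omega$, then $x$ is analytic up to $\partial\Omega$.

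The forms below adapt the usual coercive treatments of interior transmission problems~\cite{BCH,CCH}. Cut $W$ and $U$ off away from the boundary, and put $v=W-U\in H^1_0(\Omega)^3$. Let $A(u,\phi)=\int_\Omega\nabla\bar\phi:C:\nabla u$, and define $A_*$ likewise with $C_*$. For $(\phi,\psi)\in\mathcal V$ supported near $\partial\Omega$, and up to terms of order zero,
\[
A_*(W,\phi)=A(U,\phi),\qquad A(U,\psi)=A_*(W,\psi)=0 .
\]

In case 1, put $\theta=1+i\alpha$. The pair $(W,v)$ solves the problem with principal part
\[
b=\theta\big[(A_*-A)(W,\phi)+A(v,\phi)\big]+\bar\theta\,A(v-W,\psi).
\]
For $(\phi,\psi)=(W,v)$ the cross terms sum to an imaginary number, so that
\[
\Re\,b=\Re\big[\theta(A_*-A)(W,W)\big]+A(v,v).
\]

In case 2, the pair $(U,v)$ solves the problem with principal part
\[
b=(A-A_*)(U,\phi)-A_*(v,\phi)+A_*(U+v,\psi).
\]
For $(\phi,\psi)=(U,v)$, with $e$ the symmetric gradient and $L^2$ norms,
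\[
\Re\,b\ge\alpha\|e(U)\|^2+\eta\|e(v)\|^2-2\|\Im C_*\|\,\|e(U)\|\,\|e(v)\| .
\]

These computations hold for arbitrary elements of $\mathcal V$. In both cases $\Re\,b$ controls the two strains, so Korn's inequality yields G{\aa}rding's inequality, and the regularity theorem applies.

\end{document}
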